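# How much channel diversity does interference alignment need?

Claude

*Autonomous unpublished manuscript*

## Abstract

Linear interference alignment approaches K/2 degrees of freedom (DoF) on the K-user interference channel as the number L of independent channel realizations grows. How large L must be has been open for K ≥ 4. We prove that the optimal relative gap to K/2 is Θ(L^{−1/(K²−3K+1)}), with absolute constants and for every coherence time. We also prove that any fixed positive DoF per user requires L = exp(Ω(K²)), even in the X network. Both bounds match Cadambe–Jafar-type constructions. For fast fading, we determine the exponent of the gap for every connectivity pattern.

## 1. Problem and results

### 1.1 Model

There are K ≥ 3 single-antenna transmitters s_j and K single-antenna receivers r_i. Coding takes place over L fading blocks of length T. Put n = LT. The channel from s_j to r_i is

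$$H_{ij}=\operatorname{diag}(h_{ij}^1I_T,\dots,h_{ij}^LI_T).$$

The gains h are real or complex, have a joint density, and are known to all nodes.

In the **X network**, s_j sends d_ij symbols to r_i for every pair (i,j). A *linear scheme* consists of precoders V_j with n rows and receive filters U_i with n columns such that

$$U_iH_{ij}V_j=J_{ij}\qquad\text{for all }i,j. \tag{1}$$

Here J_ij is the 0/1 matrix of rank d_ij that copies the symbols of message (i,j) from the input of s_j to their places in the output of r_i. With d = Σd_ij, the block matrix (J_ij) is a d × d permutation matrix. The scheme achieves d/n DoF.

The **interference channel** is the case d_ij = 0 for i ≠ j, and we then write d_i = d_ii. In this case (1) is the usual requirement that each desired signal space be independent of the interference at its receiver.

Let D and D_X be the largest DoF of a linear scheme for the interference channel and the X network, respectively. Then 1 ≤ D ≤ D_X ≤ K. Throughout,

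$$N=K^2-3K+1.$$

### 1.2 Best previous results

Cadambe and Jafar [2] showed that D → K/2 as L → ∞. Their scheme has relative gap 1 − 2D/K = O(N·L^{−1/N}); see [5]. Özgür and Tse [3] reduced the diversity sufficient for DoF linear in K to 2^{O(K²)}. Bresler and Tse [4] solved the case K = 3, where the gap is Θ(1/L).

For K ≥ 4, the best converse I know is due to Li and Özgür [5]. For equal stream counts they proved

$$1-\frac{2D}{K}\ge \frac1{11\sqrt L}\qquad(T=1),$$

with 20 in place of 11 for general T. They also proved

$$1-\frac{2D}{K}\ge 2^{-17}\min\Big\{L^{-1/4},\;2^{(K-2)(K-3)/4}L^{-1/2}\Big\}.$$

For a fixed gap, these bounds do not force L to grow unboundedly with K. Li and Özgür ask whether the exponential diversity requirement is fundamental.

Sun and Luo [6] ask what polynomially many channel extensions can achieve. They prove a DoF bound of √(5K/4) when each user sends only one stream, and a bound of 2 if in addition the extensions are independent.

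### 1.3 New results

**Theorem 1.** For all K ≥ 3 and L, T ≥ 1, almost surely,

$$\frac1{40}L^{-1/N}\;\le\;1-\frac{2D}{K}\;\le\;9L^{-1/N}.$$

The same holds if all users must send equally many streams.

**Theorem 2.** For all K ≥ 3 and L, T ≥ 1, almost surely,

$$D\le D_X\le 1+\sqrt{2\pi K}+\sqrt{\pi\ln L}.$$

The new statements are the left inequality in Theorem 1 and all of Theorem 2. The former improves all the bounds quoted from [5] for every K ≥ 4 and L ≥ 75. The right inequality in Theorem 1 uses the known monomial construction, and we prove it for completeness.

**Corollary.** Almost surely:

1. Achieving D ≥ (1−ε)K/2 requires L ≥ (1/(40ε))^N, and L ≥ (9/ε)^N suffices.
2. Fix α ∈ (0,1/2). Achieving αK DoF in either network requires ln L ≥ (α²/π − o(1))K², and ln L = O(K²) suffices.
3. If L ≤ e^K, then D_X ≤ 5√K. In particular, polynomial diversity gives only O(√K) DoF.
4. If L ≥ e^K, then
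$$\tfrac1{10}\min\{K,\sqrt{\ln L}\}\le D\le D_X\le5\min\{K,\sqrt{\ln L}\}.$$

*Proof.* Only the lower bound in part 4 is not immediate. Activate k = ⌊min{K, ½√(ln L)}⌋ users. If k ≥ 3, Theorem 1 gives D ≥ (k/2)(1 − 9e^{−4}) ≥ k/4. Since D ≥ 1 always, we get D ≥ (k+1)/5 in all cases. ∎

Next, allow any set of cross links of the interference channel to be absent. All direct links remain, and the gains of the links present have a joint density.

- The **cross graph** is the bipartite graph on the 2K terminals whose edges are the cross links present.
- The **cycle rank** N_C of a component C of the cross graph is its number of edges minus its number of vertices plus one.
- The **conflict graph** is a multigraph with one vertex for each component. Each user i contributes an edge between the components containing s_i and r_i. This edge may be a loop. Similar graphs appear in topological interference management [10].

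Count loops as odd cycles, and define

$$\nu=\max_{\text{odd cycles of the conflict graph}}\ \ \min_{C\text{ on the cycle}}N_C.$$

Set ν = 0 if there is no odd cycle. For the fully connected channel, the cross graph is connected and ν = K(K−1) − 2K + 1 = N.

**Theorem 3.** Let T = 1, and let d\* be the largest number of streams that every user can send simultaneously. Almost surely, d\* ≥ ⌊L/2⌋ if ν = 0, and

$$\frac{L^{-1/\nu}}{44K^2}\le 1-\frac{2d^*}{L}\le 9L^{-1/\nu}\qquad\text{if }\nu\ge1.$$

### 1.4 Method

Wang, Gou and Jafar [1] classify the DoF of two-source multihop X networks using converses built from linear dimension counts tailored to the connectivity. We follow them in treating X networks (Theorem 2) and in classifying by connectivity (Theorem 3). We also count dimensions along the paths and cycles of the cross graph. A count around four-cycles already appears in [5, Lemma 1].

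The added step is to carry out the count at a channel of our own choosing. Zero-forcing survives a limit of channels, but decodability does not. We therefore replace decodability by a *balance condition* that does survive limits. Balance comes from the norm-minimization principle of Kempf and Ness [8]. Following such a normalization with a spectral estimate is modelled on Forster's sign-rank bound [9].

**Notation.** For an n × n matrix A, let A^{ℓm} be its (ℓ,m) block of size T × T, and let Δ(A) be its block-diagonal part. We write ‖·‖ for the Frobenius norm and ‖·‖_op for the operator norm. Put

$$\operatorname{off}(A)=\sum_{\ell\ne m}\|A^{\ell m}\|^2 .$$

All projections are orthogonal. We repeatedly use ‖A‖² ≤ rank(A)·‖A‖²_op, and the fact that upper bounds on rank are preserved in limits.

## 2. From a generic channel to every channel

Fix the connectivity and the stream counts. Let Ω be the set of complex gain vectors for which (1) has a complex solution. By Chevalley's theorem, a projection of a complex algebraic set is constructible. Hence Ω either lies in the zero set of a nonzero polynomial or contains a nonempty Zariski-open set. This tool is standard in alignment feasibility [7].

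In the first case, Ω has probability zero for both real and complex gains. In the second case, Ω is dense in the Euclidean topology, and we call the stream counts **generically feasible**. For given K, L and T there are finitely many possible stream counts. It therefore suffices to prove each converse for generically feasible counts.

**Lemma 4 (balancing).** Suppose the stream counts are generically feasible. Let S = {1,…,K}; for an interference channel, S may instead be any set of users. Then for **every** assignment of gains to the links present, there are projections P_j and R_i on ℂⁿ such that:

- (i) rank P_j = Σ_i d_ij and rank R_i = Σ_j d_ij;
- (ii) rank(R_i H_ij P_j) ≤ d_ij for all i and j;
- (iii) Δ(Σ_{j∈S} P_j) = Δ(Σ_{i∈S} R_i).

*Proof.* Projections of a fixed rank form a compact set, and (ii) and (iii) are closed conditions. So the set of gain vectors for which the conclusion holds is closed. We may thus assume h ∈ Ω and fix a solution of (1).

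Every invertible block-diagonal matrix g commutes with all the H_ij. Hence (gV_j, U_i g^{−1}) also solves (1). Let P_j(g) and R_i(g) project onto the column spaces of gV_j and (U_i g^{−1})\*. These projections satisfy (i) and (ii).

For a matrix Y of full column rank, let vol(Y) = det(Y\*Y). Define

$$\Phi(g)=\sum_{j\in S}\ln\operatorname{vol}(gV_j)+\sum_{i\in S}\ln\operatorname{vol}\big((U_ig^{-1})^*\big).$$

*Step 1: Φ is bounded below.* Write gV_j = Ṽ_j A_j and U_i g^{−1} = B_i Ũ_i. Here A_j and B_i are square, Ṽ_j has orthonormal columns, and Ũ_i has orthonormal rows. Then

$$(J_{ij})_{i,j\in S}=\operatorname{diag}(B_i)\,\big(\tilde U_iH_{ij}\tilde V_j\big)_{i,j\in S}\,\operatorname{diag}(A_j).$$

The left side is a permutation matrix. The entries of the middle factor have modulus at most max|h_ij^ℓ|, so its determinant is bounded independently of g. Therefore e^{Φ(g)/2} = ∏|det A_j|·∏|det B_i| is bounded away from zero.

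*Step 2: near-minimizers are nearly balanced.* Let Z be Hermitian, and let P_t project onto the column space of e^{tZ/2}Y. Differentiating ψ(t) = ln det(Y\*e^{tZ}Y) gives

$$\psi'(t)=\operatorname{tr}(P_tZ),\qquad \psi''(t)=\operatorname{tr}(P_tZ^2)-\|P_tZP_t\|^2\le\|Z\|^2.$$

Put E(g) = Δ(Σ_{j∈S}P_j(g) − Σ_{i∈S}R_i(g)). For block-diagonal Hermitian Z, Taylor's theorem yields

$$\Phi(e^{Z/2}g)\le\Phi(g)+\operatorname{tr}(ZE(g))+K\|Z\|^2.$$

Taking Z = −E(g)/(2K) gives ‖E(g)‖² ≤ 4K(Φ(g) − inf Φ). So E(g) → 0 along a minimizing sequence. The limit of a convergent subsequence of the projections satisfies (i)–(iii). ∎

## 3. Proof of Theorem 2

Put μ = √(2πK) + √(π ln L), and write ∘ for the entrywise product.

**Choice of channel.** We claim there are K × K sign matrices h¹,…,h^L with

$$\|h^\ell\circ h^m\|_{\rm op}\le\mu\qquad(\ell\ne m). \tag{2}$$

Let G be a K × K matrix of independent real standard Gaussians. We use two standard facts: E‖G‖_op ≤ 2√K [11], and E e^{λ(f−Ef)} ≤ e^{λ²/2} for every 1-Lipschitz function f of G [12, Theorem 5.5].

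Let M be a uniformly random sign matrix independent of G, and let |G| denote entrywise absolute value. Then M∘|G| is distributed as G. For λ ≥ 0, Jensen's inequality gives

$$\mathbb E\,e^{\lambda\sqrt{2/\pi}\,\|M\|_{\rm op}}\le \mathbb E\,e^{\lambda\|G\|_{\rm op}}\le e^{2\lambda\sqrt K+\lambda^2/2}.$$

Markov's inequality with λ = √(2 ln L) shows that Pr(‖M‖_op > μ) ≤ 1/L. Now choose the h^ℓ one at a time. A random candidate violates (2) against some earlier choice with probability at most (L−1)/L < 1. This proves the claim.

**The count.** Apply Lemma 4 at this channel with S = {1,…,K}. Let

$$F=\sum_{i,j}\|R_iH_{ij}P_j\|^2.$$

Each R_i H_ij P_j has operator norm at most 1 and rank at most d_ij. Hence F ≤ d.

With ⟨A,B⟩ = tr(A\*B), expanding tr(R_i H_ij P_j H_ij) into blocks gives

$$F=\sum_{\ell,m}\ \sum_{i,j}h_{ij}^\ell h_{ij}^m\,\langle R_i^{\ell m},P_j^{\ell m}\rangle .$$

By (iii), the terms with ℓ = m sum to ‖Δ(Σ_j P_j)‖². This is at least d²/n, because Δ(Σ_j P_j) has trace d.

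For ℓ ≠ m, apply (2) at each entry position of the blocks and use Cauchy–Schwarz. The inner sum then has modulus at most

$$\mu\Big(\sum_i\|R_i^{\ell m}\|^2\Big)^{1/2}\Big(\sum_j\|P_j^{\ell m}\|^2\Big)^{1/2}.$$

We have Σ_i‖R_i‖² = Σ_j‖P_j‖² = d. By Cauchy–Schwarz again, these bounds sum to at most μd.

Therefore d²/n − μd ≤ F ≤ d, which gives d/n ≤ 1 + μ. ∎

## 4. Dimension counting on the cross graph

For subspaces X and Y, let δ(X,Y) = dim(X+Y) − dim(X∩Y). This is the standard subspace metric. It is invariant under invertible linear maps.

The next lemma turns approximate invariance under widely separated gains into a bound on off-diagonal blocks.

**Lemma 5.** Let a ∈ [0,1]^L and H(t) = diag(t^{a_1}I_T,…,t^{a_L}I_T). Suppose that, along a sequence t → ∞, subspaces X(t) satisfy δ(X(t), H(t)X(t)) ≤ c, and their projections P(t) converge to P. Then

$$\sum_{\ell,m}|a_\ell-a_m|\,\|P^{\ell m}\|^2\le c/4 .$$

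*Proof.* Fix θ ∈ (0,1) different from every a_ℓ, and put B = I + t^{−θ}H(t). Writing X = X(t), we have X + BX = X + H(t)X. This space has dimension at most dim X + c/2. Applying B^{−1} gives the same bound for X + B^{−1}X. Equivalently,

$$\operatorname{rank}\big((I-P(t))B^{-1}P(t)\big)\le c/2.$$

As t → ∞, B^{−1} tends to the coordinate projection Π onto the blocks with a_ℓ < θ. So Z = (I−P)ΠP has rank at most c/2. Also Z = (I−P)(Π − I/2)P, so ‖Z‖_op ≤ 1/2. Consequently,

$$\frac c8\ \ge\ \|Z\|^2=\operatorname{tr}(P\Pi)-\operatorname{tr}(P\Pi P\Pi)=\|(I-\Pi)P\Pi\|^2=\sum_{a_m<\theta<a_\ell}\|P^{\ell m}\|^2 .$$

Integrate over θ ∈ (0,1) and use ‖P^{ℓm}‖ = ‖P^{mℓ}‖. ∎

Now consider an interference channel with any connectivity and generically feasible stream counts d_i. Give each cross link s_j r_i the weight

$$w_{ij}=n-d_i-d_j.$$

Choose a rooted spanning tree in each component of the cross graph. Let ρ(v) be the total weight of the tree path from the root to v. For a non-tree edge f = s_j r_i, put

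$$c_f=\rho(s_j)+w_{ij}+\rho(r_i).$$

Finally, fix an integer ν ≥ 1 and a set S of users. In each of some chosen components, mark exactly ν non-tree edges.

**Proposition 6.** The weights are nonnegative. With η = L^{−1/ν}/(2e), there are projections Q_v, one for each terminal v, such that:

- (a) Δ(Σ_{i∈S}(Q_{s_i} + Q_{r_i})) = |S|·I;
- (b) rank(Q_v − Q_o) ≤ ρ(v), where o is the root of the component of v;
- (c) the root o of each chosen component satisfies
$$\operatorname{off}(Q_o)\le\frac1{4\eta\nu}\sum_f c_f,$$
where the sum runs over the marked edges of that component.

*Proof.* An ℓ₁-ball of radius νη in ℝ^ν has volume (2νη)^ν/ν! ≤ (2eη)^ν = 1/L. Fewer than L such balls cannot cover the unit cube. We can therefore choose a¹,…,a^L ∈ [0,1]^ν greedily so that

$$\|a^\ell-a^m\|_1\ge\nu\eta\qquad(\ell\ne m). \tag{3}$$

For t = 1, 2, …, define a channel as follows. The k-th marked edge of each chosen component has gain t^{a_k^ℓ} in block ℓ. Every other link present has gain 1.

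Apply Lemma 4 at this channel. Set Q_{s_j}(t) = P_j and Q_{r_i}(t) = I − R_i, and let X_v be the range of Q_v(t). Condition (iii) is exactly (a).

On a cross link, (ii) says that H_ij X_{s_j} ⊆ X_{r_i}. Since H_ij is invertible,

$$\delta(H_{ij}X_{s_j},X_{r_i})=w_{ij}\ge0 .$$

On a tree edge, H_ij = I, so Q_{r_i}(t) − Q_{s_j}(t) is a projection of rank w_ij. Summing along tree paths gives (b) for each t, and also δ(X_v,X_o) ≤ ρ(v).

For a marked edge f = s_j r_i, the triangle inequality gives

$$\delta(X_o,H_{ij}X_o)\le\delta(X_o,X_{r_i})+\delta(X_{r_i},H_{ij}X_{s_j})+\delta(H_{ij}X_{s_j},H_{ij}X_o)\le c_f.$$

Pass to a subsequence along which every Q_v(t) converges, and call the limits Q_v. Properties (a) and (b) persist. If f is the k-th marked edge of a component with root o, Lemma 5 gives

$$\sum_{\ell,m}|a_k^\ell-a_k^m|\,\|Q_o^{\ell m}\|^2\le c_f/4.$$

Summing over k and using (3) proves (c). ∎

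### 4.1 The converse in Theorem 1

Write d = (1−ε)Kn/2. The average weight of a cross link is n − 2d/K = εn. In particular, ε ≥ 0.

Use the following spanning tree, rooted at o = s₁:

- attach r₂,…,r_K to s₁;
- attach s₃,…,s_K to r₂, and attach s₂ to r₃;
- attach r₁ to s₂.

The depths of the 2K vertices sum to (K−1) + 2(K−1) + 3 = 3K. Transmitters have depth at most 2 and receivers have depth at most 3. So each c_f is a sum of at most six edge weights.

Mark all N non-tree edges, and apply Proposition 6 with ν = N and S = {1,…,K}. Let A = (1/2K)Σ_v Q_v. By (a), Δ(A) = I/2. Since ‖Q_o − I/2‖² = n/4,

$$\operatorname{off}(Q_o)=\frac n4-\|\Delta(Q_o-A)\|^2\ \ge\ \frac n4-\frac1{2K}\sum_v\|Q_o-Q_v\|^2\ \ge\ \frac n4-\frac1{2K}\sum_v\rho(v).$$

The first inequality uses convexity and the fact that Δ does not increase the Frobenius norm. The second uses (b) and the fact that a difference of two projections has operator norm at most 1. Combining with (c),

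$$\frac n4-\frac1{2K}\sum_v\rho(v)\ \le\ \frac1{4\eta N}\sum_fc_f. \tag{4}$$

Inequality (4) involves only the stream counts. It also holds for the tree obtained from any permutation of the users. Average over all permutations. Each edge then has mean weight εn, so

$$\frac14-\frac32\varepsilon\le\frac{3\varepsilon}{2\eta}.$$

It follows that

$$\varepsilon\ge\frac{\eta}{6(1+\eta)}\ge\frac{L^{-1/N}}{12e+6}\ge\frac{L^{-1/N}}{40}.\qquad∎$$

### 4.2 The converse in Theorem 3

Let T = 1 and ν ≥ 1. Suppose every user sends (1−ε)L/2 streams. Then every weight equals εL. A tree path has at most 2K − 1 edges, so ρ(v) ≤ 2KεL and c_f ≤ 4KεL.

Take an odd cycle of the conflict graph whose components C₁,…,C_k all have cycle rank at least ν. Let S be the set of k users forming its edges. Mark ν non-tree edges in each C_u and apply Proposition 6.

Let p_{u,ℓ} ∈ [0,1] be the ℓ-th diagonal entry of the root projection Q_o of C_u. Since T = 1, we have off(Q_o) = Σ_ℓ p_{u,ℓ}(1 − p_{u,ℓ}). Also dist(p,ℤ) ≤ 2p(1−p) on [0,1]. Thus (c) gives

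$$\sum_\ell\operatorname{dist}(p_{u,\ell},\mathbb Z)\le 2K\varepsilon L/\eta\qquad(1\le u\le k). \tag{5}$$

Each C_u contains exactly two of the 2k terminals of the users in S. In (a), replace each of their projections by the corresponding root projection. By (b), each replacement has trace norm at most 2KεL, so it changes the diagonal by at most that amount in ℓ₁-norm. Dividing by 2,

$$\sum_\ell\Big|\frac k2-\sum_{u=1}^kp_{u,\ell}\Big|\le 2kK\varepsilon L. \tag{6}$$

Because k is odd, dist(k/2,ℤ) = 1/2. Therefore (5) and (6) imply

$$L/2\le 2kK\varepsilon L(1+1/\eta)\le4K^2\varepsilon L/\eta .$$

Hence ε ≥ η/(8K²) ≥ L^{−1/ν}/(44K²). ∎

## 5. Achievability

We prove the achievability claims of Theorem 3 using monomial precoders as in [2, 3]. Taking the fully connected channel and repeating the scheme T times gives the achievability claim of Theorem 1.

**Counting monomials.** Fix b ≥ 1. Let v_q = binom(b+q−1, b) be the number of monomials of degree less than q in b variables, so v₀ = 0 and v₁ = 1. Let q be the largest integer with v_q + v_{q+1} ≤ L. Since b! ≥ 2(b/e)^b,

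$$L<2v_{q+2}\le\big(e(b+q+1)/b\big)^b.$$

Thus y = b/(b+q+1) satisfies y ≤ eL^{−1/b}, and

$$\frac{2v_q}{L}\ge\frac{v_q}{v_{q+2}}=\Big(1-\frac b{b+q}\Big)(1-y)\ge1-3y\ge1-9L^{-1/b}. \tag{7}$$

For each component C with 1 ≤ N_C ≤ ν, make this choice with b = N_C. Let d₀ be the minimum of ⌊L/2⌋ and all the resulting values v_q. If ν = 0, then d₀ = ⌊L/2⌋. Otherwise (7) gives d₀ ≥ (L/2)(1 − 9L^{−1/ν}). We show that every user can send d₀ streams.

**Normalization.** Choose a spanning tree in each component. Working outward from its root, rescale the coordinates at each terminal so that every tree edge has channel matrix I. These rescalings depend only on the tree gains. The remaining normalized gains, including the direct gains, therefore still have a joint density.

**Signal and interference spaces.** For each component C, define V_C ⊆ W_C as follows.

- If N_C = 0, let V_C = W_C be the column space of an L × d₀ Vandermonde matrix with distinct nodes.
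- If 1 ≤ N_C ≤ ν, apply monomials in the N_C non-tree channel matrices to the all-ones vector. Let W_C be spanned by all such vectors of degree at most q. Let V_C be spanned by any d₀ of those of degree less than q.
- By the definition of ν, the components with N_C > ν induce a bipartite subgraph of the conflict graph. Two-colour it. According to its colour, let V_C = W_C be the coordinate subspace on the first d₀ or the last d₀ coordinates.

Every transmitter in C uses V_C. In each case, all interference at each receiver in C lies in W_C. Also dim W_C ≤ L − d₀.

**Decoding.** An *information set* of a subspace is a set of coordinates onto which it projects isomorphically. A subspace is *MDS* if every set of coordinates whose size equals its dimension is an information set.

The spaces in the first case are MDS. Those in the second case are almost surely MDS, with linearly independent spanning vectors. Indeed, distinct monomials are linearly independent functions, so every maximal minor of their evaluation matrix is a nonzero polynomial.

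Consider a user with transmitter in C and receiver in C′. The spaces V_C and W_{C′} have disjoint information sets. If both come from the third case, this follows from the colouring. Otherwise one of them is MDS, and their dimensions sum to at most L.

Let G be this user's normalized direct channel. Choose bases, and take the minor of [G V_C | W_{C′}] on the union of the two information sets. By Laplace expansion, the product of the diagonal entries of G over the information set of V_C has a nonzero coefficient in this minor. So the minor is almost surely nonzero, and the user can decode all d₀ streams.

This completes the proofs of Theorems 1 and 3. ∎

## 6. Scope

As in [4–6], the converses concern linear (vector-space) schemes. They do not constrain nonlinear schemes such as alignment in rational dimensions.

Theorem 1 determines the gap to K/2 within an absolute factor for all K, L and T. The DoF itself is determined within an absolute factor when L ≥ e^K. For smaller L, our results place it between Ω(1 + √(ln L)) and O(√K), and its exact order there remains open.

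## References

[1] C. Wang, T. Gou, S. A. Jafar, *Multiple unicast capacity of 2-source 2-sink networks*, arXiv:1104.0954, 2011.

[2] V. R. Cadambe, S. A. Jafar, *Interference alignment and degrees of freedom of the K-user interference channel*, IEEE Trans. Inf. Theory 54(8), 2008. arXiv:0707.0323.

[3] A. Özgür, D. Tse, *Achieving linear scaling with interference alignment*, Proc. IEEE ISIT, 2009.

[4] G. Bresler, D. Tse, *3 user interference channel: degrees of freedom as a function of channel diversity*, Proc. Allerton Conference, 2009.

[5] C. T. Li, A. Özgür, *Channel diversity needed for vector space interference alignment*, IEEE Trans. Inf. Theory 62(4), 2016. arXiv:1402.5326.

[6] R. Sun, Z.-Q. Luo, *Interference alignment using finite and dependent channel extensions: the single beam case*, arXiv:1307.6125.

[7] M. Razaviyayn, G. Lyubeznik, Z.-Q. Luo, *On the degrees of freedom achievable through interference alignment in a MIMO interference channel*, arXiv:1104.0992.

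[8] G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Mathematics 732, 1979.

[9] J. Forster, *A linear lower bound on the unbounded error probabilistic communication complexity*, J. Comput. Syst. Sci. 65(4), 2002.

[10] S. A. Jafar, *Topological interference management through index coding*, IEEE Trans. Inf. Theory 60(1), 2014.

[11] K. R. Davidson, S. J. Szarek, *Local operator theory, random matrices and Banach spaces*, in Handbook of the Geometry of Banach Spaces, Vol. I, 2001.

[12] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
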